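\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\prob}[1]{\textsc{#1}}
\newcommand{\vars}{\mathsf{vars}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\step}{\mathsf{Step}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tran}{^{\mathsf T}}

\newcounter{alg}
\newcommand{\algbox}[3]{\par\medskip\noindent\refstepcounter{alg}\label{#1}%
\fbox{\begin{minipage}{0.97\linewidth}\textbf{#2}\hfill Alg.~\thealg
\begin{enumerate}\setlength{\itemsep}{0pt}#3\end{enumerate}\end{minipage}}\par\medskip}

\title{Short Proofs for Distributed Covering,\\ Packing and Weighted Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives short proofs of the distributed $\delta$-approximation theorems
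of Koufogiannakis and Young (2011). For covering problems with submodular cost and
$m$ monotone constraints, each on at most $\delta$ variables, those theorems give
ratio $\delta$ in $O(\log^2 m)$ rounds. For mixed integer programs with $\delta=2$,
including \prob{Weighted Vertex Cover}, they give ratio 2 in $O(\log m)$ rounds and
in RNC. The main simplification is for $\delta=2$. The nodes form random stars
without looking at costs, and each star does its cheapest greedy step first.
A counting argument with no cases gives the round bound, now for arbitrary
two-variable constraints. The parallel bound reduces to computing a maximal
independent set, and becomes deterministic. The theorems on packing and matching
follow by running the steps backwards.
\end{abstract}

\section{Background and results}

A node in a network sees only its surroundings, while the cost of a solution is a
global quantity. One would like to know when a few rounds of local communication
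can achieve the same approximation ratio as a sequential algorithm.
Koufogiannakis and Young~\cite{KY11} showed that they can for a wide class of
covering and packing problems. This paper reproves their theorems, with the same
ratios, round bounds and networks, by shorter arguments.

The model is the one in~\cite{KY11}. Rounds are synchronous, neighbors may send
each other messages of any size, and local computation is free. Nodes have distinct
identifiers, and need not know the size of the network. The approximation ratios
below hold in every execution. The round bounds hold both in expectation and with
high probability (w.h.p.).

\subsection{Covering Problems}

An instance of \prob{Submodular-cost Covering} has a non-decreasing, continuous
cost $c:[0,\infty]^n\to[0,\infty]$ with $c(x)+c(y)\ge c(x\vee y)+c(x\wedge y)$,
where $\vee$ and $\wedge$ denote coordinatewise maximum and minimum. It has $m$
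constraints $S\subseteq[0,\infty]^n$. Each is closed upwards and under limits, and
depends on a set $\vars(S)$ of at most $\delta$ variables.\footnote{Infinite values
and closure under limits are part of the definition in~\cite{KY13}. They are
implicit in~\cite{KY11}, where a step may set a variable to $\infty$ and the
distance to a constraint is a minimum.}
The task is to minimize $c(x)$ over the $x$ that lie in every constraint.
Throughout, $x^*$ is an optimal solution, and $c(x^*)<\infty$.

As in~\cite{KY11}, the cost is assumed to be \emph{locally computable}: the cost of
raising variables of a constraint $S$ can be found from the values of the variables
of $S$ alone. Linear costs have this property.

A \emph{covering mixed integer program} (CMIP) has non-negative data and asks to
minimize $c\cdot x$ subject to $Ax\ge b$, $0\le x\le u$, and $x_j\in\mathbb Z$ for
$j\in I$. To put it in the form above, replace $x_j$ in each row by
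$\min(x_j,u_j)$, rounded down if $j\in I$, and apply the same replacement to the
final solution. \prob{Weighted Set Cover} is a CMIP, and \prob{Weighted Vertex
Cover} is a CMIP with $\delta=2$.

The main theorem of~\cite{KY11}, proved in its Sections 2--4, has two parts.
\begin{enumerate}
\item[(i)] \prob{Submodular-cost Covering} can be $\delta$-approximated in
$O(\log^2 m)$ rounds.
\item[(ii)] CMIP with $\delta=2$, and hence \prob{Weighted Vertex Cover}, can be
2-approximated in $O(\log m)$ rounds, and in Las Vegas RNC.
\end{enumerate}

\paragraph{Related work.}
The underlying sequential algorithm is from~\cite{KY13}. It extends the
vertex-cover algorithm of Bar-Yehuda and Even~\cite{BE}. The distributed
2-approximations for \prob{Weighted Vertex Cover} of Khuller, Vishkin and
Young~\cite{KVY} and of Grandoni, K\"onemann and Panconesi~\cite{GKP} take a number
of rounds that grows with the weights. Ben-Basat, Even, Kawarabayashi and
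Schwartzman~\cite{BEKS} $\delta$-approximate \prob{Weighted Set Cover}
deterministically in $O(\delta\log n)$ rounds, for polynomially bounded weights.
Ratio $2+\varepsilon$ for vertex cover is possible in $o(\log n)$
rounds~\cite{BCS,DP}. Ghaffari, Kuhn and Maus~\cite{GKM} and Chang and Li~\cite{CL}
obtain ratio $1+\varepsilon$ w.h.p., in polylogarithmically many rounds, for integer
programs with polynomially bounded weights. None of these statements contains (i)
or (ii). The simplest earlier proofs of (i) and (ii) known to me are the original
ones.

\paragraph{New proofs for covering problems.}
Table~\ref{tab} compares the arguments.
\begin{itemize}
\item Section~\ref{sec:stars} proves the distributed part of (ii), which is the
longest argument in~\cite{KY11}. It keeps two ideas from there: random stars, and
conditioning on the choices of all leaves but one. The new ingredient is the order
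of the steps within a star (Lemma~\ref{lem:out}). With that order, a degree count in
the style of~\cite{II,ABI} completes the proof. The form of the constraints plays no
role, so the $O(\log m)$ bound extends to all of \prob{Submodular-cost Covering}
with $\delta=2$.

\item Section~\ref{sec:nc} proves the parallel part of (ii), with NC in place of RNC.

\item Section~\ref{sec:general} proves (i). Here the plan is that of~\cite{KY11}:
run the sequential algorithm inside random balls like those of Linial and
Saks~\cite{LS}. The saving is smaller. One short calculation replaces both the
decomposition theorem and the doubling search for $\log m$.
\end{itemize}
Two results are used without proof. One is linear-programming duality. The other,
needed only in Section~\ref{sec:nc}, is that a maximal independent set of a graph
can be found in NC~\cite{KW,Luby}. Constants and processor counts are not optimized.

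\begin{table}[t]
\centering\small
\begin{tabular}{|p{0.17\linewidth}|p{0.41\linewidth}|p{0.32\linewidth}|}\hline
result & proof in \cite{KY11} & proof here\\\hline\hline
$\delta=2$, distributed
& potential counting relaxed constraints, special step size, active constraints,
thresholds, two root subroutines, three cases
& cheapest step first, then a count of degrees\\\hline
$\delta=2$, parallel
& simulation of the above by composing functions (RNC)
& rounding and a maximal independent set (NC)\\\hline
general $\delta$
& cited greedy analysis, cited decomposition, doubling search
& self-contained; phase $t$ uses radius at most $t$\\\hline
packing
& residual programs, partial order on steps, reordering lemma
& one exchange of two sums\\\hline
\end{tabular}
\caption{Ingredients of the original proofs and of the proofs here.}\label{tab}
\end{table}

\subsection{Fractional Packing and Weighted Matching}

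\prob{Fractional Packing} asks to maximize $b\cdot y$ subject to $A\tran y\le c$ and
$y\ge0$. The data are non-negative, and $A$ has $m$ rows, each with at most $\delta$
non-zero entries. In \prob{Max Weighted $c$-Matching}, $A$ is the edge--vertex
incidence matrix of a hypergraph, and $c$ and $y$ are integral.

\paragraph{Related work.}
Sections 5--7 of~\cite{KY11} give ratio $\delta$ for both problems in $O(\log^2 m)$
rounds, or $O(\log m)$ rounds if $\delta=2$. As in the local-ratio
method~\cite{BR}, the packing is built by visiting the covering steps in reverse.

\paragraph{New proofs for packing and matching.}
Section~\ref{sec:packing} applies that construction to the algorithms here, with a
shorter analysis, and recovers the same bounds.

\section{Covering with Two Variables per Constraint}

\subsection{Sequential Implementation (any $\delta$)}

Let $\dist(x,S)=\min\{c(y)-c(x): y\in S,\ y\ge x\}$. The sequential algorithm
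of~\cite{KY13} starts from $x=\mathbf 0$ and does steps for the constraints in any
order. It allows any step size up to $\dist(x,S)$. Here the size is always the
largest allowed.

\algbox{alg:step}{$\step(x,S)$}{
\item Give each variable of $S$ the budget $\beta=\dist(x,S)$.
\item For $j\in\vars(S)$, let $x'_j\le\infty$ be the highest value that $x_j$ can
reach within its budget when all other variables are held fixed.
\item Move all the variables of $S$ to these values at once.
}

\begin{lemma}[\cite{KY13}]\label{lem:step}
$\step(x,S)$ satisfies $S$. After any sequence of steps from $\mathbf 0$, the cost
$c(x)$ is at most $\delta\,c(x^*)$.
\end{lemma}
\begin{proof}
Let the step take $x$ to $x'$. If $y$ attains $\dist(x,S)$, then raising a single
$x_j$ to $y_j$ costs at most $\beta$. So $x'_j\ge y_j$ for all $j\in\vars(S)$, and
$x'\in S$.

Let $\Phi(x)=c(x\vee x^*)-c(x)\ge 0$. Initially $c(x)+\delta\Phi(x)\le\delta\,c(x^*)$,
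so it suffices to show that this sum never increases. By submodularity,
$c(x')-c(x)\le\delta\beta$. Let $z=x'\wedge(x\vee x^*)\ge x$. Submodularity applied
to $x'$ and $x\vee x^*$ gives
\[
\Phi(x)-\Phi(x')\ \ge\ c(z)-c(x).
\]
The right side is at least $\beta$. Indeed, if $x'_j\ge x^*_j$ for all
$j\in\vars(S)$, then $z\in S$. Otherwise $x'_j<x^*_j$ for some $j\in\vars(S)$. Then
$z_j=x'_j<\infty$, and by continuity raising $x_j$ alone to $x'_j$ costs exactly
$\beta$.
\end{proof}

Because the cost is locally computable, $\step(x,S)$ reads and writes only the
variables of $S$. Simultaneous steps on disjoint sets of variables thus act as if
done one after another. So the distributed algorithms below have ratio $\delta$ by
Lemma~\ref{lem:step}, and only their rounds need to be counted.

\subsection{Distributed Implementation for $\delta=2$}\label{sec:stars}

The nodes of the network are the variables, and the edges are the two-variable
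constraints. Replace all constraints on the same pair of variables by their
intersection, so that the graph is simple.

\algbox{alg:stars}{Distributed 2-approximation for $\delta=2$}{
\item Set $x=\mathbf 0$. In phase 0, each node does a step for each of its
one-variable constraints. Each later phase runs lines 2--4 on the graph $H$ formed
by the edges unmet at its start.
\item Each node of $H$ tosses a fair coin to become a \emph{root} or a \emph{leaf}.
\item Each leaf picks a uniformly random neighbor in $H$. If that neighbor is a
root, the leaf joins its \emph{star}.
\item Each root does one step for each edge of its star. It always takes next the
remaining edge $S$ with the smallest current $\dist(x,S)$, breaking ties by the
identifier of the leaf.
}

For \prob{Weighted Vertex Cover}, a step subtracts the smaller residual weight of
the two endpoints from both. Line 4 then says to take the lightest leaves first,
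for as long as they are lighter than the root.

\begin{theorem}\label{thm:two}
Suppose that every constraint has at most two variables.

\noindent(a) Alg.~\ref{alg:stars} 2-approximates \prob{Submodular-cost Covering},
and in particular CMIP, in $O(\log m)$ rounds in expectation and w.h.p.

\noindent(b) CMIP can be 2-approximated in deterministic NC.
\end{theorem}

Part (a) rests on two lemmas. Stars share no variables, so each can be analyzed as
though it ran alone. The first lemma says that a root does not depend on any one
leaf, other than the last, to reach the level that this leaf's step brings it to.

\begin{lemma}\label{lem:out}
Let $v$ be a leaf in the star of $w$ that is not taken last, and let $\tau$ be the
value of $x_w$ just after the step for $(v,w)$. If $v$ is removed from the star,
then $x_w$ still ends the phase at $\tau$ or above.
\end{lemma}
\begin{proof}
The runs with and without $v$ agree until the first one takes $(v,w)$, with some
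budget $\beta$. At that moment another edge remains, and every remaining edge has
distance at least $\beta$. So the run without $v$ does a step, from the same $x$,
that gives $x_w$ a budget of at least $\beta$.
\end{proof}

\begin{lemma}\label{lem:progress}
In expectation, a phase satisfies at least a $10^{-4}$ fraction of the edges of $H$.
\end{lemma}
\begin{proof}
Let $H$ have $M$ edges and $N$ nodes, with degrees $d_v\ge1$. Let $\mu M$ be the
expected number of edges satisfied. Each node joins a star with probability $1/4$,
and every star edge is satisfied, so
\begin{equation}\label{eq:1}
N\le 4\mu M .
\end{equation}

\emph{Counting at the leaves.}
Fix all the coins, and the picks of all leaves except one leaf $v$. Call a neighbor
$w$ \emph{safe} if $w$ is a root and $v$, by picking $w$, would not be taken last.
Let $a_v$ be the number of safe neighbors, and put $a_v=0$ if $v$ is a root. For
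safe $w$, let $h_w$ be the value that $x_v$ would reach by picking $w$.

The step for $(v,w)$ would satisfy that edge with $(x_v,x_w)=(h_w,\tau)$ for some
$\tau$. By Lemma~\ref{lem:out}, $x_w$ reaches $\tau$ whatever $v$ picks. So $(v,w)$
is satisfied whenever $v$ picks a safe $w'$ with $h_{w'}\ge h_w$. The expected
number of edges satisfied at $v$ is therefore at least
$(1+2+\dots+a_v)/d_v\ge a_v^2/(2d_v)$. The edges counted join a leaf to a root, so
none is counted twice. Put $\alpha=\E\sum_v a_v$. Since $\sum_v 2d_v=4M$,
Cauchy--Schwarz gives
\begin{equation}\label{eq:2}
\mu M\ \ge\ \E\sum_v\frac{a_v^2}{2d_v}\ \ge\ \frac{\alpha^2}{4M}.
\end{equation}

\emph{Counting at the roots.}
Given the other choices, $v$ joins a star and is not taken last with probability
$a_v/d_v$. So $\alpha$ is the expected total degree of the leaves in stars, omitting
the last leaf of each star. Rank the nodes by degree, breaking ties arbitrarily.
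Omitting the highest-ranked leaf of each star instead can only lower this total.

For a node $w$, list its $\ell_w$ lower-ranked neighbors as $v_0,v_1,\dots$ in
decreasing rank. Node $v_i$ joins a star at $w$ with probability $1/(4d_{v_i})$.
Independently, each of $v_0,\dots,v_{i-1}$ is a leaf and picks $w$ with probability
at least $p=1/(2d_w)$. One of them does so with probability at least
\[
1-(1-p)^i\ \ge\ 1-\frac1{1+ip}\ =\ \frac{i}{2d_w+i}\ \ge\ \frac i{3d_w}.
\]
When both events occur, $v_i$ adds $d_{v_i}$ to the total. Hence
\begin{equation}\label{eq:3}
\alpha\ \ge\ \sum_w\sum_{i<\ell_w}\frac{i}{12d_w}
\ =\ \frac1{24}\sum_w\frac{\ell_w^2-\ell_w}{d_w}
\ \ge\ \frac1{24}\Big(\frac M2-N\Big).
\end{equation}
The last step uses $\ell_w\le d_w$, and Cauchy--Schwarz with $\sum_w\ell_w=M$ and
$\sum_w d_w=2M$.

Together, \eqref{eq:1}--\eqref{eq:3} give
$M/2\le 24\alpha+N\le(48\sqrt\mu+4\mu)M$, so $\mu>10^{-4}$.
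\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(a)]
A phase takes $O(1)$ rounds. By Lemma~\ref{lem:progress}, the expected number of
unmet edges after phase $t$ is at most $m(1-10^{-4})^t$. By Markov's inequality,
this also bounds the probability that another phase is needed. Both round bounds
follow, and Lemma~\ref{lem:step} gives the ratio.
\end{proof}

\subsection{Parallel Implementation for $\delta=2$}\label{sec:nc}

Rounding to a coarse grid turns the problem into unweighted vertex cover. Guessing
one large coordinate of $x^*$ lets the algorithm pay for part of the optimum once
rather than twice, and this saving cancels the rounding error. The devices are
familiar. Guessing and rounding come from knapsack algorithms~\cite{Sahni,IK},
threshold variables from~\cite{HMNT}, and maximal matching on unit pieces of weight
from~\cite{GKP}.

\begin{proof}[Proof of Theorem~\ref{thm:two}(b)]
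Fix each variable of cost zero at its upper bound. Rescale the others so that the
cost is $\sum_j x_j$, and write $\OPT=\sum_j x^*_j$. Assume that $\mathbf 0$ is not
feasible, and let $x^*_q$ be the largest coordinate of $x^*$. It is at most its
upper bound, and $x^*$ makes up the rational deficit of some constraint violated at
$\mathbf 0$. So $|\log x^*_q|$ is bounded by a polynomial in the input length. Hence
one can list polynomially many pairs $(q,\eta)$, with $\eta$ a power of two, among
which is a \emph{correct} pair: one where $x^*_q$ is largest and
\[
2n\eta\ \le\ x^*_q\ <\ 4n\eta .
\]
Run Alg.~\ref{alg:nc} on all the pairs in parallel, and return the cheapest feasible
result.

\algbox{alg:nc}{Parallel 2-approximation for CMIP with $\delta=2$, given $(q,\eta)$}{
\item Make a \emph{token} $(j,k)$ for each variable $j$ and each $k\in\{0,\dots,4n-1\}$.
\item For each constraint $S$ and each vector $(k_j)\in\{0,\dots,4n\}^{\vars(S)}$
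such that the values $\eta k_j$ violate $S$, form the \emph{clause}
$\{(j,k_j): j\in\vars(S),\ k_j<4n\}$.
\item Let $F$ consist of the $2n$ singletons $\{(q,k)\}$ with $k<2n$. Add clauses to
$F$ to obtain a maximal family of pairwise disjoint sets.
\item Return $x_j=\eta k_j$, where $k_j$ is the least $k$ with
$(j,k)\notin\bigcup F$.
}

There are $O(mn^2)$ clauses. Line 3 asks for a maximal independent set in the
intersection graph of the clauses that avoid the initial singletons. So the
algorithm is in NC.

Now let $(q,\eta)$ be correct. Call token $(j,k)$ \emph{true} if $x^*_j>\eta k$.
There are at most $\OPT/\eta+n$ true tokens. The tokens in the initial singletons
are true. Every clause contains a true token, because $x^*$ must exceed a violating
point in some coordinate $j\in\vars(S)$, and then $k_j<4n$. In particular, no clause
is empty.

If the output violated a constraint, the corresponding clause would be disjoint from
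$\bigcup F$, contrary to maximality. So the output is feasible. The sets in $F$ are
disjoint and each has a true token, so $|F|\le\OPT/\eta+n$. Each has at most two
tokens, and at least $2n$ have only one. Therefore
\[
\sum_j x_j\ \le\ \eta\,\Big|\bigcup F\Big|\ \le\ \eta\,(2|F|-2n)\ \le\ 2\,\OPT.
\qedhere
\]
\end{proof}

A simple graph has $m\le n^2$ edges, which gives the following.

\begin{corollary}
\prob{Weighted Vertex Cover} with arbitrary weights can be 2-approximated in
$O(\log n)$ rounds in expectation and w.h.p., and in NC.
\end{corollary}

\section{Submodular-cost Covering with General $\delta$}\label{sec:general}

Now, as in~\cite{KY11}, the nodes of the network are the constraints, and two are
adjacent if they share a variable. In each phase the variables are divided among
owners, and each owner satisfies the constraints that lie wholly within its share.
The owners are chosen by the random-radius rule of Linial and Saks~\cite{LS}.

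\algbox{alg:balls}{Distributed $\delta$-approximation for Submodular-cost Covering}{
\item Set $x=\mathbf 0$. Phase $t=1,2,\dots$ runs lines 2--4 on the subnetwork $H$
induced by the constraints unmet at its start.
\item Each node $U$ of $H$ draws an integer $r_U\ge0$ with $\Pr[r_U\ge k]=2^{-k}$.
It \emph{claims} the variables of all constraints within distance $\min(r_U,t)$ of
$U$ in $H$.
\item Each claimed variable is \emph{owned} by its claimant of smallest identifier.
\item Each $U$ does a step for every constraint of $H$ all of whose variables it owns.
}

\begin{theorem}\label{thm:general}
Alg.~\ref{alg:balls} $\delta$-approximates \prob{Submodular-cost Covering} in
$O(\log^2 m)$ rounds in expectation and w.h.p.
\end{theorem}
\begin{proof}
Distinct owners work on disjoint variables, so Lemma~\ref{lem:step} gives the ratio.

Phase $t$ takes $O(t)$ rounds. The claims travel at most $t$ hops. Each constraint
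then learns the owners of its variables from its neighbors. If there is just one
owner, it is at most $t+1$ hops away. The constraint sends its data there, receives
the new values, and passes them to its neighbors.

Fix a phase $t\ge1+\log_2 m$ and a constraint $S$ of $H$. Let $d$ denote distance in
$H$, and ignore the cap $t$ for the moment. Node $U$ claims all the variables of $S$
if $r_U\ge d(U,S)$, and none of them if $r_U<d(U,S)-1$. Reveal the radii in
increasing order of identifier, up to the first $U$ with $r_U\ge d(U,S)-1$. There is
such a $U$, because $S$ itself qualifies. The geometric distribution is memoryless,
so $r_U\ge d(U,S)$ with conditional probability at least $1/2$. In that event $U$
owns all the variables of $S$.

The cap matters only if some $r_U>t$, which has probability at most
$m2^{-t-1}\le1/4$. So the phase satisfies $S$ with probability at least $1/4$.
The number $T$ of phases therefore obeys
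\[
\Pr\big[\,T>\lceil\log_2 m\rceil+k\,\big]\ \le\ m\,(3/4)^k\qquad(k=0,1,\dots).
\]
The algorithm takes $O(T^2)$ rounds, and both bounds follow.
\end{proof}

\section{Fractional Packing and Weighted Matching}\label{sec:packing}

\subsection{Sequential Primal-Dual Algorithm}

Delete any $y_i$ that a zero capacity forces to be zero. Assume that $A$ has no zero
row, since such a row is either irrelevant or makes the problem unbounded. For
$c$-matching, keep only a heaviest edge from each set of parallel edges. Scale the
columns of $A$ so that $c=\mathbf 1$, which does not change the feasible $y$.

Run either covering algorithm on the dual problem
$\min\{\mathbf 1\cdot x: Ax\ge b,\ x\ge0\}$. Number the steps with positive budget
$1,\dots,K$ in order of execution, breaking ties arbitrarily. Step $s$ takes
$x^{s-1}$ to $x^s$ by adding $\beta_s$ to each variable of a constraint $S_s$.
This constraint is a single row or, in Alg.~\ref{alg:stars}, the intersection of the
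rows on one pair of variables.

The budget $\beta_s=\dist(x^{s-1},S_s)$ is the value of a linear program. An optimal
solution to its dual is a vector $p^s\ge0$, supported on the rows of $S_s$, such that
\begin{equation}\label{eq:dual}
a^s:=A\tran p^s\le\mathbf 1
\qquad\text{and}\qquad
b\cdot p^s=\beta_s+a^s\cdot x^{s-1}.
\end{equation}
The vector $a^s$ is non-zero and is supported on $\vars(S_s)$.

\algbox{alg:pack}{Packing from a run of the covering algorithm}{
\item Set $y=\mathbf 0$.
\item For $s=K,K-1,\dots,1$, add $\lambda_s p^s$ to $y$, with $\lambda_s$ as large
as $A\tran y\le\mathbf 1$ allows.
}

\begin{lemma}\label{lem:pack}
The resulting $y$ is $\delta$-approximate. For $c$-matching it is integral.
\end{lemma}
\begin{proof}
Since $\lambda_s$ is maximal, some $j(s)\in\vars(S_s)$ has
$\sum_{i\ge s}\lambda_i a^i_{j(s)}=1$. Step $s$ added $\beta_s$ to $x_{j(s)}$, so
\eqref{eq:dual} gives $b\cdot p^i\ge\sum_{s\le i}\beta_s a^i_{j(s)}$. Hence
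\[
b\cdot y\ =\ \sum_i\lambda_i\,b\cdot p^i
\ \ge\ \sum_s\beta_s\sum_{i\ge s}\lambda_i a^i_{j(s)}
\ =\ \sum_s\beta_s\ \ge\ \frac{\mathbf 1\cdot x^K}{\delta}.
\]
As $x^K$ is a feasible cover, weak duality gives the ratio.

For $c$-matching, each $S_s$ is a single edge $e$. Line 2 sets $y_e$ to the least
remaining (unscaled) capacity of a vertex of $e$, which is an integer by induction.
\end{proof}

\subsection{Distributed Implementation}

The networks are those of Sections~\ref{sec:stars} and~\ref{sec:general} for the
dual covering problem.

\begin{theorem}\label{thm:pack}
\prob{Fractional Packing} and \prob{Max Weighted $c$-Matching} can be
$\delta$-approximated in $O(\log^2 m)$ rounds, and in $O(\log m)$ rounds if
$\delta=2$, in expectation and w.h.p.
\end{theorem}
\begin{proof}
Call the steps done by one node in one phase a \emph{group}. The value $\lambda_s$
depends only on the later steps that share a variable with $S_s$. These belong to
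the same group or to groups of later phases.

At the end of every phase, let each unfinished group test two conditions:
all constraints sharing a variable with it are met, and all groups of later phases
sharing a variable with it are finished. The first condition ensures that no further
step will touch its variables. If both hold, the group computes its values
$\lambda_s$ in reverse order, announces its part of $y$, and is \emph{finished}.
The messages follow the paths along which the group was gathered, plus one hop, so
each phase grows by only a constant factor. Phases continue until all groups are
finished.

Suppose that the cover is complete after phase $T$. By induction on $i$, the groups
of phase $T-i$ finish by the end of phase $T+i$. So the $y$ of Alg.~\ref{alg:pack}
is known after phase $2T$. The theorem follows from Lemma~\ref{lem:pack} and the
tail bounds on $T$ in the proofs of Theorems~\ref{thm:two}(a) and~\ref{thm:general}.
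\end{proof}

\begin{corollary}
In a graph with $n$ vertices, \prob{Max Weighted $c$-Matching} can be
2-approximated in $O(\log n)$ rounds in expectation and w.h.p.
\end{corollary}

\end{document}
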